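\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\1}{\mathds{1}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathcal R}
\renewcommand{\O}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\renewcommand{\Vec}{\mathrm{Vec}}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
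\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Drinfeld Centers of Finite Tensor Categories\\ over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the Frobenius-Perron dimension of the Drinfeld center of every finite tensor category over every field, with no semisimplicity or separability assumption. We show that the center is a form of the center of the Galois trivial subcategory, and we obtain a Galois correspondence and a Lagrange theorem in the same generality.
\end{abstract}

\tableofcontents

\section{Introduction}

Finite tensor categories generalize finite groups, and the Frobenius-Perron dimension plays the part of the order of the group. Over an algebraically closed field, Etingof and Ostrik \cite{EO} proved that the dimension of a subcategory divides the dimension of the whole, and that the Drinfeld center satisfies $\FPdim(\Z(\C))=\FPdim(\C)^2$. Many classification arguments begin with these two facts.

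Over a general field $\KK$ the second fact fails. The endomorphisms of the unit form a finite extension $\EE$ of $\KK$, which acts on each object from the left and from the right. An object is called \emph{Galois trivial} if the two actions agree, and only such objects carry half-braidings. Sanford \cite{San} defined $\FPdim(\C)$ for fusion categories over $\KK$, and proved in \cite[Thm 4.9]{San} that if both $\C$ and $\Z(\C)$ are fusion, then
\begin{equation}\label{eq:Sanford}
\FPdim\big(\Z(\C)\big)=\frac{d_{\Z(\C)}}{d_\C}\,\FPdim\big(\im(F)\big)\,\FPdim(\C)\leq\FPdim(\C)^2\,.
\end{equation}
Here $d_\C=[\EE:\KK]$, and $F:\Z(\C)\to\C$ is the forgetful functor. This leaves the factor $\FPdim(\im(F))$ undetermined. It also excludes some fusion categories in positive characteristic, and Sanford anticipates that a nonsemisimple theory would remove the hypothesis on $\Z(\C)$.

In this paper we compute the missing factor and remove the hypotheses on both $\C$ and $\Z(\C)$. Let $\C$ be any finite tensor category over any field. Let $\FF\subseteq\EE$ be the endomorphism field of the unit of $\Z(\C)$, and let $\C_0$ be the subcategory of Galois trivial objects. For a tensor subcategory $\D$, put $\D_0=\D\cap\C_0$. Our main result is the following.

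\begin{reptheorem}{Thm:Center}
The Drinfeld center satisfies
\[\FPdim\big(\Z(\C)\big)=\FPdim(\C_0)^2=\left(\frac{\FPdim(\C)}{[\EE:\FF]}\right)^2.\]
More generally, the relative center of any tensor subcategory $\D\subseteq\C$ has dimension $\FPdim(\D_0)\,\FPdim(\C_0)$.
\end{reptheorem}

For a subfield $\LL\subseteq\EE$, let $\C^\LL$ consist of the objects on which the two actions of $\LL$ agree. These subcategories obey a fundamental theorem of Galois theory, even when $\EE/\FF$ is neither normal nor separable.

\begin{reptheorem}{Thm:Galois}
The assignment $\LL\mapsto\C^\LL$ is an inclusion-reversing bijection from the fields $\FF\subseteq\LL\subseteq\EE$ to the tensor subcategories $\C_0\subseteq\D\subseteq\C$, and $\FPdim(\C)=[\LL:\FF]\,\FPdim(\C^\LL)$.
\end{reptheorem}

The first equality in Theorem \ref{Thm:Center} reflects an equivalence of categories.

\begin{reptheorem}{Thm:Descent}
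For every field $\FF\subseteq\LL\subseteq\EE$ there is an $\LL$-linear braided equivalence $\Z(\C)\boxtimes_\FF\Vec_\LL\simeq\Z(\C^\LL)$. In particular, $\Z(\C)$ is an $\FF$-form of $\Z(\C_0)$.
\end{reptheorem}

We also prove Lagrange's theorem over any field (Theorem \ref{Thm:Lagrange}), which strengthens the integrality result \cite[Thm 3.38]{San}. The appendix shows that the separability axiom in the definition of a fusion category in \cite{San} holds automatically over $\FF$.

Some special cases are accessible by known methods. For fusion categories in characteristic zero, the dimension of the center can be found by extending scalars to the algebraic closure; see \cite[\S2.2]{San26} for this operation over $\mathbb R$. When $\EE/\FF$ is Galois one can use Galois gradings, as in \cite{PSS,SS}, together with \cite{GNN}. When $\EE=\KK$, extension of scalars is available by \cite[Prop 4.4]{CS}. These methods break down for inseparable $\EE/\FF$, where there may be no Galois group and the unit is no longer semisimple after base change (Example \ref{Eg:Bim}).

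We work over the given field instead, and extract everything from the coends $\int^{X\in\D}X^*\otimes V\otimes X$. Over algebraically closed fields, Shimizu \cite[\S4]{Shi} computed the dimensions of relative centers and of such coends, and Shimizu and Yadav \cite{SY} matched tensor subcategories with subalgebras of the canonical algebra in the center. Theorem \ref{Thm:Galois} is in the spirit of that correspondence. Our main tool, Lemma \ref{Lem:Proj}, adapts a known argument whose sources are given before its statement.

\section{Preliminaries}

Throughout, $\KK$ is an arbitrary field. Our general reference is \cite{EGNO}.

\begin{definition}
A \emph{finite tensor category} over $\KK$ is a finite $\KK$-linear abelian category $\C$ with a rigid $\KK$-bilinear monoidal structure whose unit $\1$ is simple. We write $\EE=\End(\1)$ and $d_\C=[\EE:\KK]$. A \emph{tensor functor} is an exact $\KK$-linear monoidal functor. A \emph{tensor subcategory} is a full subcategory that contains $\1$ and is closed under finite sums, subquotients, tensor products and duals.
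\end{definition}

A tensor subcategory is again a finite tensor category, but need not be closed under extensions. Our conventions for duals give
\[\Hom(X^*\otimes U,V)\cong\Hom(U,X\otimes V)\,,\qquad\Hom(X\otimes U,V)\cong\Hom(U,{}^*X\otimes V)\,.\]
We use the following standard facts from \cite[\S\S3.3, 4.2, 4.5, 6.1]{EGNO}. Their proofs make no assumption on $\KK$ or $\EE$.
\begin{itemize}
\item Tensoring with a nonzero object is exact and faithful. Hence a complex is exact if it becomes exact after tensoring with a nonzero object.
\item The tensor product of a projective object with any object is projective.
\item The Grothendieck ring is a transitive unital $\mathbb Z_+$-ring of finite rank, so it has a unique character $\FPdim$ that is positive on simple objects. Its values are algebraic integers. By uniqueness, it is preserved by duals and by tensor functors.
\end{itemize}
For objects we abbreviate $\FPdim(X)$ to $|X|$.

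Following \cite{San}, for $e\in\EE$ let $\lambda_X(e)=e\otimes\id_X$ and $\rho_X(e)=\id_X\otimes e$, regarded as endomorphisms of $X$. Both are natural in $X$. Omitting the argument $e$, we have
\begin{equation}\label{eq:LR}
\begin{gathered}
\lambda_{X\otimes Y}=\lambda_X\otimes\id_Y\,,\qquad\rho_X\otimes\id_Y=\id_X\otimes\lambda_Y\,,\qquad\rho_{X\otimes Y}=\id_X\otimes\rho_Y\,,\\
(\lambda_X)^*=\rho_{X^*}\,,\qquad(\rho_X)^*=\lambda_{X^*}\,.
\end{gathered}
\end{equation}

\begin{definition}
For a field $\KK\subseteq\LL\subseteq\EE$, let $\C^\LL$ be the full subcategory of objects $X$ with $\lambda_X(l)=\rho_X(l)$ for all $l\in\LL$. The objects of $\C_0:=\C^\EE$ are called \emph{Galois trivial}. The \emph{fixed field} of a tensor subcategory $\D$ is
\[\FF(\D):=\{e\in\EE\mid\lambda_X(e)=\rho_X(e)\text{ for all }X\in\D\}\,.\]
We put $\FF:=\FF(\C)$ and $\D_0:=\D\cap\C_0$.
\end{definition}

By naturality and \eqref{eq:LR}, $\C^\LL$ is a tensor subcategory, and its tensor product is $\LL$-bilinear. In particular $\C=\C^\FF$ is a finite tensor category over $\FF$.

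\begin{example}\label{Eg:Bim}
Let $\EE/\KK$ be any finite extension, and let $\C$ be the category of $(\EE,\EE)$-bimodules in $\Vec_\KK$. Then $\lambda$ and $\rho$ are the two module actions, $\C_0=\Vec_\EE$, and $\FF=\KK$.

Suppose that $\EE/\KK$ is purely inseparable and nontrivial. Then $\EE\otimes_\KK\EE$ is a local ring, so $\1$ is the only simple object. Thus all simple objects are Galois trivial although $\FF\neq\EE$. After base change to $\overline\KK$, the unit has the nonreduced endomorphism ring $\EE\otimes_\KK\overline\KK$, so the result is not a multitensor category.
\end{example}

In any $\C$, the finite sums of copies of $\1$ form a tensor subcategory $\Vec_\EE$. A finite dimensional $\EE$-algebra $B$ is therefore an algebra in $\C$. A left $B$-module in $\C$ is an object $N$ with a ring map $B\to\End(N)$ extending $\lambda_N$, and a right $B$-module is an object $W$ with a ring map $B^{op}\to\End(W)$ extending $\rho_W$. Their relative tensor product $W\otimes_BN$ is the largest quotient of $W\otimes N$ on which the two actions agree.

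Let $\O(\C)$ be the set of isomorphism classes of simple objects, and let $P_X$ be the projective cover of $X\in\O(\C)$. We fix the notation
\[P:=\bigoplus_{X\in\O(\C)}P_X\,,\qquad A:=\End(P)\,,\]
and write $e_X\in A$ for the projection onto $P_X$. We make $A$ an $\EE$-algebra using $\lambda_P$, which is central by naturality. Then $P$ is a left $A$-module in $\C$, and $-\otimes_AP$ is the usual equivalence from finite dimensional right $A$-modules to $\C$. If $J$ is the radical of $A$, then $P/JP=\bigoplus_XX$ and $A/J=\prod_X\End(X)$.

Given a tensor subcategory $\D$, let $N_\D$ denote the largest quotient of $N\in\C$ that lies in $\D$. The object $(P_X)_\D$ is the projective cover of $X$ in $\D$ if $X\in\D$, and is zero otherwise. Thus $P_\D$ is a projective generator of $\D$. Since $P$ is a projective generator of $\C$, there is an ideal $\mathfrak a\subseteq A$ with $\End(P_\D)=A/\mathfrak a$ and $P_\D=P/\mathfrak aP$.

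\begin{definition}
The \emph{relative center} $\Z_\D(\C)$ is the category of objects $V\in\C$ equipped with a half-braiding against $\D$, that is, with isomorphisms $\gamma_X:V\otimes X\to X\otimes V$ that are natural in $X\in\D$ and compatible with tensor products and the unit. The Drinfeld center is $\Z(\C)=\Z_\C(\C)$.
\end{definition}

The category $\Z_\D(\C)$ is abelian and rigid monoidal, and the forgetful functor $F_\D$ to $\C$ is exact, faithful and monoidal. Naturality of $\gamma$ with respect to $e:\1\to\1$ says that $\lambda_V(e)=\rho_V(e)$, so $F_\D$ takes values in $\C_0$. Directly from the definitions, the unit of $\Z_\D(\C)$ has endomorphism field $\FF(\D)$. Compare \cite[Props 4.2 and 4.7]{San}.

We will use the monadic description of the center \cite{DS,BV}; see also \cite[\S4]{Shi} and \cite[Thm 4.4]{San}. It is formal once the coends below exist. The functor $F_\D$ has a left adjoint $I_\D$ with
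\[F_\D I_\D(V)=T_\D(V):=\int^{X\in\D}X^*\otimes V\otimes X\,,\]
and the unit $V\to T_\D(V)$ is the structure map at $X=\1$. We drop the subscript when $\D=\C$. Let $U:\Z(\C)\to\Z_\D(\C)$ be the functor that restricts half-braidings. The unit $V\to T(V)$ is adjoint to a morphism
\begin{equation}\label{eq:iota}
\iota_V:I_\D(V)\longrightarrow UI(V)\,,
\end{equation}
whose underlying morphism is the canonical map of coends $T_\D(V)\to T(V)$.

To see that the coends exist, note that a dinatural family $X^*\otimes V\otimes X\to W$ is the same as a natural transformation $V\otimes X\to X\otimes W$ of exact functors on $\D$. This in turn is the same as a morphism $V\otimes P_\D\to P_\D\otimes W$ commuting with $A$. Hence
\begin{equation}\label{eq:coend}
T_\D(V)=(P_\D^*\otimes V\otimes P_\D)\Big/\sum_{a\in A}\im\big(a^*\otimes\id\otimes\id-\id\otimes\id\otimes a\big)\,.
\end{equation}
Finally, $I_\D(P_{\C_0})$ is a projective generator of $\Z_\D(\C)$, because $F_\D$ is exact and faithful with values in $\C_0$. Therefore $\Z_\D(\C)$ is a finite tensor category.

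\section{Frobenius-Perron Dimensions without Semisimplicity}

Let $K_0(\C)$ be the real vector space with basis the classes $[P_X]$. The Grothendieck ring acts on it by tensor product. The formula $\langle[Q],Y\rangle=\dim_\KK\Hom(Q,Y)$ defines a perfect pairing of $K_0(\C)$ with the real Grothendieck ring. The next definition combines those of \cite[\S2.4]{EO} and \cite[Def 3.21]{San}, and recovers each of them.

\begin{definition}
For $X\in\O(\C)$ put $\epsilon_X:=\dim_\EE\End(X)=\dim_\KK\End(X)/d_\C$. The \emph{regular element} and the \emph{Frobenius-Perron dimension} of $\C$ are
\[\R_\C:=\sum_{X\in\O(\C)}\frac{|X|}{\epsilon_X}[P_X]\,,\qquad\FPdim(\C):=|\R_\C|=\sum_{X\in\O(\C)}\frac{|X|\,|P_X|}{\epsilon_X}\,.\]
\end{definition}

Neither quantity changes when we regard $\C$ as a category over $\FF$.

\begin{proposition}\label{Prop:Regular}
\leavevmode
\begin{enumerate}
\item $\R_\C$ is the unique element of $K_0(\C)$ with $\langle\R_\C,Y\rangle=d_\C|Y|$ for all $Y\in\C$.
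\item $X\R_\C=|X|\R_\C$ for all $X\in\C$.
\item For a tensor subcategory $\D$,
\[\FPdim(\D)=\sum_{X\in\O(\C)}\frac{|X|\,|(P_X)_\D|}{\epsilon_X}\,.\]
In particular $\FPdim(\D)\leq\FPdim(\C)$, with equality only if $\D=\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
For simple $X$ and $Y$ we have $\langle[P_X],Y\rangle=\delta_{X,Y}d_\C\epsilon_X$, which gives (1). Then
\[\langle X\R_\C,Y\rangle=\langle\R_\C,{}^*X\otimes Y\rangle=d_\C|X||Y|\,,\]
which gives (2). The formula in (3) follows from the description of $(P_X)_\D$. Equality of dimensions forces $P_\D=P$, and then $\D=\C$.
\end{proof}

The next lemma will do the work that separability does in \cite{San}. Its first part uses a Perron-Frobenius comparison of projective covers that we take from Mazorchuk and Miemietz \cite{MM} and Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ}. A related argument appears in \cite[Thm 2.5]{EO}. For $\EE=\KK$, compare the much stronger theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras are exact. We give a full proof because we need to allow $\EE\neq\KK$.

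\begin{lemma}\label{Lem:Proj}
Let $\M$ be a finite abelian left $\C$-module category. Let $N\mapsto|N|$ be a real function on $\M$ that is additive on short exact sequences, is positive on nonzero objects, and satisfies $|X\otimes N|=|X||N|$. Suppose there is a simple object $S\in\M$ such that every projective object of $\M$ embeds in $X\otimes S$ for some $X\in\C$.
\begin{enumerate}
\item If $Q\in\C$ is projective, then $Q\otimes N$ is projective for every $N\in\M$.
\item Let $H:\C\to\C'$ be a tensor functor, and let $G:\M\to\C'$ be an additive functor with isomorphisms $G(X\otimes N)\cong H(X)\otimes G(N)$ that are natural in $N$. Then $G$ is exact, and the ratio $|G(N)|/|N|$ is the same for all $N\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi(N)$ be the dimension of the projective cover of $N$. The functor $X\otimes-$ is exact and has an exact right adjoint, so it preserves epimorphisms and projectives. Hence
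\begin{equation}\label{eq:pi}
\pi(X\otimes N)\leq|X|\,\pi(N)\,,
\end{equation}
with equality only if $X\otimes-$ carries the projective cover of $N$ to a projective cover.

Fix $N$. The function $[Q]\mapsto\pi(Q\otimes N)$ extends linearly to $K_0(\C)$. Applying it to $X\R_\C=|X|\R_\C$ gives
\[\sum_{Y\in\O(\C)}\frac{|Y|}{\epsilon_Y}\,\pi(X\otimes P_Y\otimes N)=\sum_{Y\in\O(\C)}\frac{|Y|}{\epsilon_Y}\,|X|\,\pi(P_Y\otimes N)\,.\]
By \eqref{eq:pi}, the two sums agree term by term, for every $X$.

Let $q:\Pi\to P_Y\otimes N$ be a projective cover with kernel $\Omega$, and choose an embedding $j:\Pi\to X\otimes S$. We have just shown that $\id_{X^*}\otimes q$ is a projective cover, so its kernel $X^*\otimes\Omega$ lies in the radical of $X^*\otimes\Pi$. The morphism $X^*\otimes\Pi\to S$ adjoint to $j$ therefore vanishes on $X^*\otimes\Omega$. By adjunction, $j$ vanishes on $\Omega$. So $\Omega=0$ and $P_Y\otimes N$ is projective.

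(2) By (1), a short exact sequence in $\M$ splits after tensoring with $P$. Its image under $G$ thus becomes exact after tensoring with $H(P)\neq0$. Hence $G$ is exact.

Let $c$ be the minimum of $|G(N)|/|N|$ over the simple objects of $\M$, attained at $S'$. The function $h(N)=|G(N)|-c|N|$ is additive and nonnegative, and $h(X\otimes N)=|X|h(N)$. So the class of objects on which $h$ vanishes contains $S'$, and is closed under subquotients and under the action of $\C$. The nonzero projective $P\otimes S'$ embeds in some $X\otimes S$, which yields an epimorphism $X^*\otimes P\otimes S'\to S$. Hence $h(S)=0$. Every object is a quotient of a projective, and so a subquotient of some $X\otimes S$. Therefore $h=0$.
\end{proof}

\begin{corollary}\label{Cor:Division}
Let $B$ be a finite dimensional division algebra over $\EE$. Both conclusions of Lemma \ref{Lem:Proj} hold for the category of right $B$-modules in $\C$, where $|W|$ is the dimension of the underlying object. Their mirror images hold for left $B$-modules. In particular, $W\otimes_BN$ is exact in each variable, and
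\[|W\otimes_BN|=\frac{|W|\,|N|}{\dim_\EE B}\,.\]
\end{corollary}

\begin{proof}
Subobjects of $B$ lie in $\Vec_\EE$, so its submodules are right ideals. Thus $S=B$ is a simple module. Any module $W$ is a quotient of $W\otimes B$, and is a summand of it when $W$ is projective. So Lemma \ref{Lem:Proj} applies. For left modules, reverse the tensor product of $\C$. The formula follows by taking $G=-\otimes_BN$ and comparing $W$ with $B$.
\end{proof}

For separable algebras in fusion categories, this formula is \cite[Prop 3.34]{San}. It now allows us to pass from the semisimple algebra $A/J$ to $A$ itself.

\begin{proposition}\label{Prop:Flat}
The functor $W\mapsto W\otimes_AP$ is exact on right $A$-modules in $\C$, and
\[|W\otimes_AP|=\sum_{X\in\O(\C)}\frac{|We_X|\,|X|}{\epsilon_X}\,.\]
\end{proposition}

\begin{proof}
Put $\overline A=A/J$. Let $\mathsf B_\bullet(W)$ be the bar complex in $\C$, with terms $W\otimes A^{\otimes n}\otimes P$. Its zeroth homology is $W\otimes_AP$, and a short exact sequence of modules gives a long exact sequence in homology. For exactness it is enough to show that $\mathsf B_\bullet(W)$ has no homology in positive degrees. Using the finite filtration of $W$ by the submodules $WJ^i$, we may assume that $W$ is an $\overline A$-module.

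The complex $\mathsf B_\bullet(\overline A)$ is obtained by applying the equivalence $-\otimes_AP$ to the ordinary bar resolution of the right $A$-module $\overline A$. So it is a resolution of $P/JP$ by left $\overline A$-modules in $\C$. Since $\overline A$ is a product of division algebras, $W\otimes_{\overline A}-$ is exact by Corollary \ref{Cor:Division}. Hence $\mathsf B_\bullet(W)=W\otimes_{\overline A}\mathsf B_\bullet(\overline A)$ has no homology in positive degrees.

Both sides of the dimension formula are now additive on short exact sequences, so we may again assume that $W$ is an $\overline A$-module. Then
\[W\otimes_AP=\bigoplus_{X\in\O(\C)}We_X\otimes_{\End(X)}X\,,\]
and Corollary \ref{Cor:Division} gives the result.
\end{proof}

\begin{theorem}\label{Thm:Coend}
Let $\D\subseteq\C$ be a tensor subcategory. The restriction of $T_\D$ to $\C_0$ is exact. For $V\in\C_0$, the canonical map $T_\D(V)\to T(V)$ is a monomorphism, and
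\[|T_\D(V)|=\FPdim(\D)\,|V|\,.\]
\end{theorem}

\begin{proof}
Let $a\in A$ act on $P_\D^*\otimes V$ by $a^*\otimes\id_V$. By \eqref{eq:LR} and Galois triviality of $V$, an element $e\in\EE$ acts by
\[\rho_{P_\D^*}(e)\otimes\id_V=\id\otimes\lambda_V(e)=\rho_{P_\D^*\otimes V}(e)\,.\]
So $P_\D^*\otimes V$ is a right $A$-module in $\C$. It is annihilated by $\mathfrak a$, and $P_\D=P/\mathfrak aP$, so \eqref{eq:coend} becomes
\begin{equation}\label{eq:coendA}
T_\D(V)=(P_\D^*\otimes V)\otimes_AP\,.
\end{equation}
By dinaturality, the map $T_\D(V)\to T(V)$ is induced by the inclusion $P_\D^*\to P^*$. Exactness and injectivity now follow from Proposition \ref{Prop:Flat}. Since $(P_\D^*\otimes V)e_X=((P_X)_\D)^*\otimes V$, the same proposition and Proposition \ref{Prop:Regular}(3) give the dimension.
\end{proof}

\section{Consequences for Subcategories and the Drinfeld Center}

We begin with the Galois correspondence, which supplies the factor left open in \eqref{eq:Sanford}.

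\begin{theorem}\label{Thm:Galois}
The assignment $\LL\mapsto\C^\LL$ is an inclusion-reversing bijection from the fields $\FF\subseteq\LL\subseteq\EE$ to the tensor subcategories $\C_0\subseteq\D\subseteq\C$. Its inverse is $\D\mapsto\FF(\D)$, and
\[\FPdim(\C)=[\LL:\FF]\,\FPdim(\C^\LL)\,.\]
\end{theorem}

The idea is that $\LL$ acts on $T(\1)$ in two ways, and that $T_{\C^\LL}(\1)$ is the subobject where the two actions agree. To make this precise, regard $\C$ and $\Z(\C)$ as categories over $\FF$. The unit of $\Z(\C)$ has endomorphism field $\FF$, so $\LL$ is an algebra in $\Vec_\FF\subseteq\Z(\C)$. Let $\Z(\C)_\LL$ be its category of modules. An object is some $Y\in\Z(\C)$ with an $\FF$-algebra map $\mu:\LL\to\End(Y)$. For such an object, define
\[\delta_Y(l):=F(\mu(l))-\rho_{F(Y)}(l)\,,\qquad G(Y):=\bigcap_{l\in\LL}\ker\delta_Y(l)\subseteq F(Y)\,.\]
It suffices to let $l$ run over an $\FF$-basis of $\LL$. For $V\in\C_0$, we make $I(V)$ an object of $\Z(\C)_\LL$ by setting $\mu(l)=I(\lambda_V(l))$.

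\begin{lemma}\label{Lem:G}
\leavevmode
\begin{enumerate}
\item The functor $G:\Z(\C)_\LL\to\C$ is exact, and $|G(Y)|=|Y|/[\LL:\FF]$.
\item For $V\in\C_0$, we have $G(I(V))=T_{\C^\LL}(V)$ as subobjects of $T(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $Z\in\Z(\C)$ we have $\delta_{Z\otimes Y}(l)=\id_{F(Z)}\otimes\delta_Y(l)$, so $G(Z\otimes Y)=F(Z)\otimes G(Y)$. Corollary \ref{Cor:Division}, applied to the division algebra $\LL$ in $\Z(\C)$, shows that $G$ is exact and that $|G(Y)|/|Y|$ is constant.

We compute the constant at $Y=\LL$, where $|Y|=[\LL:\FF]$. The object $F(\LL)\in\Vec_\EE$ is the vector space $\LL\otimes_\FF\EE$, and $\delta_\LL(l)$ is multiplication by $l\otimes1-1\otimes l$. Since $\Hom_\FF(\LL,\FF)\cong\LL$ as an $\LL$-module, we have $\LL\otimes_\FF\EE\cong\Hom_\FF(\LL,\EE)$ as an $\LL\otimes_\FF\EE$-module. The joint kernel is therefore $\Hom_\LL(\LL,\EE)\cong\EE$. Thus $|G(\LL)|=1$.

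(2) On the quotient $T(V)$ of $P^*\otimes V\otimes P$, the map $F(\mu(l))$ is induced by
\[\id\otimes\lambda_V(l)\otimes\id=\id\otimes\rho_V(l)\otimes\id=\id\otimes\id\otimes\lambda_P(l)\,,\]
while $\rho_{T(V)}(l)$ is induced by $\id\otimes\id\otimes\rho_P(l)$. The difference $h_l:=\lambda_P(l)-\rho_P(l)$ is a central element of $A$. So in the description \eqref{eq:coendA},
\[\delta_{I(V)}(l)=(h_l^*\otimes\id_V)\otimes_A\id_P\,.\]
By naturality of $\lambda$ and $\rho$, the largest quotient of $P$ in $\C^\LL$ is $P_{\C^\LL}=P/\sum_l\im(h_l)$. Its dual is $\bigcap_l\ker(h_l^*)$. The functor $-\otimes_AP$ preserves joint kernels by Proposition \ref{Prop:Flat}, and so
\[G(I(V))=(P_{\C^\LL}^*\otimes V)\otimes_AP=T_{\C^\LL}(V)\,.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Galois}]
By Theorem \ref{Thm:Coend} and Lemma \ref{Lem:G},
\[\FPdim(\C^\LL)=|T_{\C^\LL}(\1)|=|G(I(\1))|=\frac{|T(\1)|}{[\LL:\FF]}=\frac{\FPdim(\C)}{[\LL:\FF]}\,.\]
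Applying the case $\LL=\EE$ to an arbitrary tensor subcategory $\D$ in place of $\C$ gives
\begin{equation}\label{eq:index}
\FPdim(\D)=[\EE:\FF(\D)]\,\FPdim(\D_0)\,.
\end{equation}
Taking $\D=\C$ and combining the two formulas, we get $\FPdim(\C^\LL)=[\EE:\LL]\,\FPdim(\C_0)$.

Now \eqref{eq:index} for $\D=\C^\LL$ shows that $[\EE:\FF(\C^\LL)]=[\EE:\LL]$. Since $\LL\subseteq\FF(\C^\LL)$, these fields are equal. Conversely, let $\D\supseteq\C_0$. Then $\D\subseteq\C^{\FF(\D)}$, and both categories have dimension $[\EE:\FF(\D)]\,\FPdim(\C_0)$. They are equal by Proposition \ref{Prop:Regular}(3).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:Center}
Let $\C$ be a finite tensor category over an arbitrary field. For every tensor subcategory $\D\subseteq\C$,
\[\FPdim\big(\Z_\D(\C)\big)=\FPdim(\D_0)\,\FPdim(\C_0)=\frac{\FPdim(\D)}{[\EE:\FF(\D)]}\cdot\frac{\FPdim(\C)}{[\EE:\FF]}\,.\]
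In particular,
\[\FPdim\big(\Z(\C)\big)=\FPdim(\C_0)^2=\left(\frac{\FPdim(\C)}{[\EE:\FF]}\right)^2.\]
Moreover, every Galois trivial object is a quotient of an object that lifts to $\Z(\C)$.
\end{theorem}

\begin{proof}
Write $\Z=\Z_\D(\C)$, and regard $F_\D$ as a tensor functor $\Z\to\C_0$. For $Z\in\Z$ and $V\in\C_0$,
\[\Hom(F_\D Z,V)\cong\Hom\big(V^*,F_\D(Z^*)\big)\cong\Hom\big(I_\D(V^*),Z^*\big)\cong\Hom\big(Z,{}^*I_\D(V^*)\big)\,.\]
Thus $I'(V):={}^*I_\D(V^*)$ defines a right adjoint to $F_\D$. By Theorem \ref{Thm:Coend}, and because $F_\D$ is exact and faithful, $I'$ is exact and $|I'(V)|=\FPdim(\D)|V|$.

It follows that $F_\D$ sends projectives of $\Z$ to projectives of $\C_0$, so $F_\D(\R_\Z)$ is an element of $K_0(\C_0)$. For all $V\in\C_0$, Proposition \ref{Prop:Regular}(1) gives
\[\langle F_\D(\R_\Z),V\rangle=\langle\R_\Z,I'(V)\rangle=d_\Z\,\FPdim(\D)\,|V|\,.\]
We have $d_\Z=[\FF(\D):\KK]$ and $d_{\C_0}=[\EE:\KK]$. By the uniqueness in the same proposition,
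\[F_\D(\R_\Z)=\frac{\FPdim(\D)}{[\EE:\FF(\D)]}\,\R_{\C_0}\,.\]
Taking dimensions and using \eqref{eq:index} proves the formulas.

For $\D=\C$, the last display also shows that each indecomposable projective of $\C_0$ is a summand of some $F(Z)$. This proves the final claim.
\end{proof}

Thus $\im(F)=\C_0$ has dimension $\FPdim(\C)/[\EE:\FF]$, and the two sides of the inequality in \eqref{eq:Sanford} differ by exactly the factor $[\EE:\FF]^2$.

\begin{corollary}\label{Cor:Invariant}
The number $\FPdim(\C)/d_\C$ depends only on the $\KK$-linear monoidal category $\Z(\C)$. Furthermore $\FPdim(\C)\geq[\EE:\FF]$, and equality is equivalent to each of the conditions $\C_0=\Vec_\EE$ and $\Z(\C)=\Vec_\FF$.
\end{corollary}

\begin{proof}
The number in question equals $\FPdim(\Z(\C))^{1/2}/d_{\Z(\C)}$. For the rest, apply Proposition \ref{Prop:Regular}(3) to $\Vec_\EE\subseteq\C_0$ and to $\Vec_\FF\subseteq\Z(\C)$.
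\end{proof}

\begin{remark}
Morita equivalent categories have equivalent centers \cite{Sch}, so Corollary \ref{Cor:Invariant} extends the Morita invariance of \cite[Thm 3.31]{San}. The hypothesis here is strictly weaker, since over some fields there are Morita inequivalent fusion categories with the same center \cite{SS}.
\end{remark}

\begin{example}
Let a finite group $\Gamma$ act on $\EE$ by $\KK$-automorphisms, with kernel $N$. Let $\C$ be the category of $\Gamma$-graded $(\EE,\EE)$-bimodules in which the two actions on the component of degree $g$ differ by $g$. Then $\FPdim(\C)=|\Gamma|$, $\FF=\EE^\Gamma$ and $\C_0=\Vec_\EE(N)$. Theorem \ref{Thm:Center} gives $\FPdim(\Z(\C))=|N|^2$. This includes the case where the characteristic divides $|N|$, in which the center is not semisimple.
\end{example}

\begin{example}
Take the purely inseparable case of Example \ref{Eg:Bim}. The projective cover of $\1$ is $\EE\otimes_\KK\EE$, so $\FPdim(\C)=[\EE:\KK]$. The center is $\Vec_\KK$ by Corollary \ref{Cor:Invariant}. The analogue of the equality criterion in \cite[Thm 4.9]{San} would be false here if it were tested only on simple objects.

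For any finite extension $\EE/\KK$, Theorem \ref{Thm:Galois} says that the tensor subcategories of $(\EE,\EE)$-bimodules correspond to the intermediate fields. This is a form of the classical Jacobson-Bourbaki correspondence.
\end{example}

Next we lift Theorem \ref{Thm:Center} to an equivalence. The extension of scalars $\Z(\C)\boxtimes_\FF\Vec_\LL$ is the category $\Z(\C)_\LL$, with tensor product $\otimes_\LL$ and the braiding induced from $\Z(\C)$.

\begin{theorem}\label{Thm:Descent}
For every field $\FF\subseteq\LL\subseteq\EE$ there is an $\LL$-linear braided equivalence
\[\Phi:\Z(\C)\boxtimes_\FF\Vec_\LL\longrightarrow\Z(\C^\LL)\,,\qquad\Phi(Y)=F(Y)\Big/\sum_{l\in\LL}\im\,\delta_Y(l)\,.\]
\end{theorem}

\begin{proof}
Put $\D=\C^\LL$. Since $\D\supseteq\C_0$, we have $\Z_\D(\C)=\Z(\D)$. Let $Y\in\Z(\C)_\LL$ have half-braiding $\gamma$, and let $X\in\D$. By \eqref{eq:LR}, for $l\in\LL$,
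\[\rho_{F(Y)}(l)\otimes\id_X=\rho_{F(Y)\otimes X}(l)\,,\qquad\id_X\otimes\rho_{F(Y)}(l)=\rho_{X\otimes F(Y)}(l)\,.\]
Since $\rho$ is natural and $\mu(l)$ is a morphism in the center, $\gamma_X$ intertwines $\delta_Y(l)\otimes\id_X$ with $\id_X\otimes\delta_Y(l)$. So the $\delta_Y(l)$ are endomorphisms of $U(Y)$ in $\Z(\D)$. Their joint kernel $\widetilde G(Y)$ and joint cokernel $\Phi(Y)$ define $\LL$-linear functors $\Z(\C)_\LL\to\Z(\D)$, and $\widetilde G$ lifts $G$.

We first show that $\widetilde G$ is an equivalence. Let $V\in\C_0$. A morphism $I(V)\to Y$ in $\Z(\C)$ is $\LL$-linear exactly when the adjoint morphism $f:V\to F(Y)$ satisfies $F(\mu(l))f=f\lambda_V(l)$ for all $l\in\LL$. Now $f\lambda_V(l)=f\rho_V(l)=\rho_{F(Y)}(l)f$, so the condition says that $f$ lands in $G(Y)$. Thus
\begin{equation}\label{eq:adj}
\Hom_{\Z(\C)_\LL}(I(V),Y)\cong\Hom_\C(V,G(Y))\cong\Hom_{\Z(\D)}\big(I_\D(V),\widetilde G(Y)\big)\,.
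\end{equation}
By Theorem \ref{Thm:Coend} and Lemma \ref{Lem:G}(2), the morphism $\iota_V$ of \eqref{eq:iota} identifies $I_\D(V)$ with $\widetilde G(I(V))$. This identification respects the units of the adjunctions, so the composite \eqref{eq:adj} is the map induced by $\widetilde G$.

Take $V=P_{\C_0}$. The functor $G$ has values in $\C_0$, and it is exact and faithful by Lemma \ref{Lem:G}(1). So \eqref{eq:adj} shows that $I(V)$ is a projective generator of $\Z(\C)_\LL$. The exact functor $\widetilde G$ sends it to the projective generator $I_\D(V)$ of $\Z(\D)$, and is bijective on its endomorphisms. Hence $\widetilde G$ is an equivalence.

Now reverse all morphisms of $\C$, keeping the order of the tensor product. The result $\C^{op}$ is a finite tensor category with the same $\lambda$ and $\rho$, and inverting half-braidings identifies its center with $\Z(\C)^{op}$. Joint kernels become joint cokernels. The previous argument applied to $\C^{op}$ therefore shows that $\Phi$ is an equivalence.

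It remains to give the monoidal structure. Let $Y,Y'\in\Z(\C)_\LL$ have actions $\mu$ and $\mu'$. Since $F(Y')$ is Galois trivial,
\[\rho_{F(Y)}(l)\otimes\id=\id\otimes\rho_{F(Y')}(l)=\rho_{F(Y)\otimes F(Y')}(l)\,.\]
So $\Phi(Y\otimes_\LL Y')$ and $\Phi(Y)\otimes\Phi(Y')$ are the same quotient of $F(Y)\otimes F(Y')$. It is the largest one on which $\mu(l)\otimes\id$, $\id\otimes\mu'(l)$ and $\rho(l)$ agree for all $l\in\LL$. Also $\Phi(\LL)=\LL\otimes_\LL\EE=\1$. On both sides the associators and unitors are induced from $\C$, and the braidings are induced by $\gamma$. Thus $\Phi$ is braided monoidal.
\end{proof}

We finish with divisibility. Over algebraically closed fields this is the Lagrange theorem of \cite{EO}.

\begin{theorem}\label{Thm:Lagrange}
For every tensor subcategory $\D\subseteq\C$, the ratio $\FPdim(\C)/\FPdim(\D)$ is the dimension of an object of $\Z(\C)$. It is an algebraic integer divisible by $[\FF(\D):\FF]$. In particular, $\FPdim(\C)/[\EE:\FF]$ is an algebraic integer.
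\end{theorem}

\begin{proof}
Regard $\Z_\D(\C)$ as a left $\Z(\C)$-module category through $U$. Each of its projective objects is a summand of $I_\D(V)$ for some $V\in\C_0$, and $I_\D(V)$ embeds in $UI(V)$ by Theorem \ref{Thm:Coend}. So Lemma \ref{Lem:Proj} applies with $S=\1$.

The functor $U$ is exact between finite categories, so it has a left adjoint $U^\ell$. For $Z,Z'\in\Z(\C)$ and $N\in\Z_\D(\C)$,
\[\Hom\big(U^\ell(UZ\otimes N),Z'\big)\cong\Hom\big(N,U({}^*Z\otimes Z')\big)\cong\Hom\big(Z\otimes U^\ell N,Z'\big)\,.\]
Thus $U^\ell(UZ\otimes N)\cong Z\otimes U^\ell N$ naturally in $N$. Also $U^\ell I_\D\cong I$, since both are left adjoint to $F=F_\D U$. Lemma \ref{Lem:Proj}(2) and Theorem \ref{Thm:Coend} now give
\[|U^\ell(\1)|=\frac{|U^\ell I_\D(\1)|}{|I_\D(\1)|}=\frac{\FPdim(\C)}{\FPdim(\D)}\,.\]
So this ratio is an algebraic integer. By \eqref{eq:index} it equals
\[[\FF(\D):\FF]\cdot\frac{\FPdim(\C_0)}{\FPdim(\D_0)}\,,\]
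and the second factor is an algebraic integer by the same argument for $\D_0\subseteq\C_0$. The last claim is the case $\D=\Vec_\EE$.
\end{proof}

\appendix

\section{Separability Revisited}

In \cite{San}, a fusion category over $\KK$ is required to be separable, meaning that it is the category of modules over a separable $\KK$-algebra. We show here that for a semisimple finite tensor category this is only a condition on $\FF/\KK$. The separability of $\EE/\FF$ below is closely related to work of Kuperberg \cite{Kup}; compare also \cite[Question 5.1]{Kup}. The case $\EE=\KK$ can be deduced from \cite[Prop 4.4]{CS}.

\begin{proposition}
Let $\C$ be a semisimple finite tensor category over $\KK$. Then $\C$ is separable over $\FF$. Consequently, it is separable over $\KK$ if and only if $\FF/\KK$ is separable.
\end{proposition}

\begin{proof}
Let $\LL$ be the separable closure of $\FF$ in $\EE$. For a simple object $X\in\C^\LL$, the maps $\lambda_X$ and $\rho_X$ embed $\EE$ in the center of $\End(X)$, which is a field. They agree on $\LL$, and $\EE/\LL$ is purely inseparable, so they agree on $\EE$. By semisimplicity $\C^\LL=\C^\EE$, and Theorem \ref{Thm:Galois} gives $\LL=\EE$.

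Next let $\EE'/\EE$ be any finite field extension. Since $\1$ is projective, Corollary \ref{Cor:Division} shows that every left $\EE'$-module in $\C$ is projective. These modules are equivalent to the finite dimensional right modules over $A\otimes_\EE\EE'$, so this algebra is semisimple. As $\EE'$ was arbitrary, $A$ is separable over $\EE$, and hence over $\FF$.

If $\FF/\KK$ is separable, then $A$ is separable over $\KK$. Conversely, separability of $\C$ over $\KK$ forces $\EE=\End(\1)$, and hence $\FF$, to be separable over $\KK$.
\end{proof}

The hypothesis on the center in \eqref{eq:Sanford} can be tested on the Galois trivial objects alone.

\begin{proposition}
For any finite tensor category $\C$, the center $\Z(\C)$ is semisimple if and only if $\Z(\C_0)$ is semisimple.
\end{proposition}

\begin{proof}
By Theorem \ref{Thm:Descent}, $\Z(\C_0)\simeq\Z(\C)_\EE$. If $\Z(\C)$ is semisimple, then its unit is projective, so every object of $\Z(\C)_\EE$ is projective by Corollary \ref{Cor:Division}. Conversely, write $\Z(\C)$ as the category of modules over a finite dimensional $\FF$-algebra $A'$. If $A'\otimes_\FF\EE$ is semisimple, then $A'$ has no nonzero nilpotent ideal, so it is semisimple.
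\end{proof}

\end{document}
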